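\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Lold}{\Lambda_{\mathrm{old}}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{Online Bottleneck Matching with Random Reservations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Online Bottleneck Matching} is the min-max version of online metric matching. There are $k$ servers in a metric space, each arriving request must be given its own server immediately, and the goal is to minimize the largest distance between a request and its server. The classical algorithm of Kalyanasundaram and Pruhs (1993) is $(2k-1)$-competitive, and no deterministic algorithm has a ratio better than about $k/\ln 2\approx 1.44k$. To our knowledge, no better upper bound has been published even for randomized algorithms, and it was not known whether randomization improves the leading constant.

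We show that it does. We design a randomized algorithm whose competitive ratio in every metric space is $(\kappa+o(1))k$, where $\kappa=\frac{2\sqrt e}{3}<1.1$. No randomized algorithm has a ratio below $k$, so this determines the asymptotic randomized ratio to within $10\%$. The exact constant remains open. At random values of the optimum, the algorithm reserves central servers and starts using peripheral ones in their place. The analysis charges the expected maximum distance to the edges of a minimum spanning tree of the servers, and each edge pays at most about $\kappa$ times the optimum.
\end{abstract}

\section{Introduction}

In online metric matching, requests arrive one by one and each must be assigned, irrevocably, to a server that has not been used before. The most studied objective is the \emph{total} distance between requests and their servers. For this objective the optimal deterministic competitive ratio with $k$ servers is $2k-1$~\cite{KP93,KMV}, and randomization brings it down to $O(\log^2 k)$~\cite{MNP,BBGN}.

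In many applications, such as dispatching emergency vehicles, the relevant quantity is instead the \emph{largest} distance. This bottleneck objective was already considered by Kalyanasundaram and Pruhs~\cite{KP93}, who gave a deterministic $(2k-1)$-competitive algorithm and a deterministic lower bound of $k+1$. Idury and Sch\"affer~\cite{IS} raised the deterministic lower bound to about $k/\ln 2$.

The role of randomization for this objective is much less understood. A simple example shows that the ratio is at least $k$ even for randomized algorithms, so the question is about the leading constant. The tools developed for the total distance are of little use here. They rely on random tree embeddings, which lose a logarithmic factor and control each distance only in expectation, whereas we need the expectation of a maximum and cannot afford to lose even a factor of $2$.

\subsection{The Online Bottleneck Matching problem}

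A set $S$ of $k$ servers in a metric space with distance $d$ is known in advance. Up to $k$ requests, which are points of the space, arrive one at a time. The algorithm matches each of them to an unused server before seeing the next one. Its cost $\ALG$ is the largest distance between a request and its server, and $\OPT$ is the smallest cost of an offline matching of all the requests. A randomized algorithm is \emph{$\alpha$-competitive} if $\E[\ALG]\le\alpha\cdot\OPT$ for every request sequence fixed in advance. Note that the expectation is taken of the maximum distance over the whole sequence.

\subsection{Our Results}

Our main result is a randomized algorithm that, for large $k$, beats every deterministic one.

\begin{theorem}\label{thm:intro}
Let $\kappa=\frac{2\sqrt e}{3}=1.0991\ldots$ In every metric space there is a randomized $(\kappa k+O(k^{5/6}))$-competitive algorithm for Online Bottleneck Matching.
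\end{theorem}

For comparison, already on the line every randomized algorithm has worst-case ratio at least $k$, and every deterministic one has ratio at least $k/\ln2-\frac12$. Appendix~\ref{app:lower} gives short proofs of both facts. We do not close the remaining gap between $1$ and $\kappa$. We also make no attempt to optimize the lower-order term, whose hidden constant is large.

\paragraph{Reserving Central Servers.} The main tension appears in the following example. Place the servers on a line with spacing $1+w$, where $w\in(0,1]$. The first $k-1$ requests appear at distance $w$ to the right of the first $k-1$ servers. The last request appears either on the last server, and then $\OPT=w$, or one unit to the left of the first server, and then $\OPT=1$. An algorithm that always follows the current optimum pays about $(1+w)k$ in the second case. An algorithm that reserves the middle server until the end pays about $(1+w)k/2$ in both cases, which is far too much in the first one. However, reserving it with probability $\frac{2w}{1+w}$ gives a ratio of about $k$ in both cases.

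Our algorithm does this at all scales. It draws a random geometric sequence of breakpoints. Whenever the optimum crosses one, it cuts the long edges of a minimum spanning tree of the servers and tries to reserve servers near the center of each remaining component.

The difficulty is that the center may have been used up by then. Reserving an off-center server can cost the whole length of the component, rather than half of it. For this reason we mix two plans. In the \emph{central plan}, the whole component relies on the most central place that is still available. In the \emph{local plan}, each branch of the tree relies on its own innermost available place. The worse the first plan is, the better our bound for the second, and we control their sum. The reason is that an augmenting path can make a long hop only close to servers that were still available at the breakpoint. Such a path need not follow the tree, but when it leaves the tree it closes cycles, and these shorten the distances in \emph{both} plans.

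\subsection{Related Work}

Online metric matching was introduced by Kalyanasundaram and Pruhs~\cite{KP93} and by Khuller, Mitchell and Vazirani~\cite{KMV}; see~\cite{KP98} for a survey of the early results. Their algorithm maintains a good offline matching by augmenting paths and gives each request the server at the end of its path. We also maintain such a matching, but use it only as a guide. To keep most of the paths short we use the analysis of shortest augmenting paths by Bernstein, Holm and Rotenberg~\cite{BHR}. This is the only non-elementary result that our proof needs.

Later work on the bottleneck objective has considered relaxations of the model. Anthony and Chung study algorithms that have extra servers~\cite{AC14} and algorithms that may skip some requests~\cite{AC16}. Our algorithm serves every request, with the same servers as the optimum.

For the total distance, Meyerson, Nanavati and Poplawski~\cite{MNP} gave the first polylogarithmic randomized ratio, which Bansal, Buchbinder, Gupta and Naor~\cite{BBGN} improved to $O(\log^2k)$. A minimum spanning tree of the servers is also the starting point of the algorithm of Harada and Itoh~\cite{HI} for online transportation. Randomly shifted geometric thresholds are a standard tool in online algorithms~\cite{CK}; here we randomize their ratio as well.

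\section{Bottleneck Matching: model and algorithm}\label{sec:alg}

\paragraph{Model.} The requests are $r_1,\ldots,r_n$ with $n\le k$, and $\OPT_t$ is the optimum for the first $t$ of them. Several servers may share a location. We assume $k\ge2$ and set
\[
\e:=k^{-1/6},\qquad h:=\lceil\e k\rceil,\qquad p:=\Big\lceil\frac{2k}{h}\Big\rceil,\qquad L:=\Big(1+\frac{6}{\ln(1+\e)}\Big)\frac{4k\ln k}{h}.
\]
Thus $p=O(\e^{-1})$ and $L=O(\e^{-2}\log k)$. All constants hidden in $O(\cdot)$ are absolute. The \emph{level} $\lambda_t$ of step $t$ is the smallest number in $\{0\}\cup\{(1+\e)^j:j\in\mathbb Z\}$ that is at least $\OPT_t$. Levels are nondecreasing in $t$.

We fix a minimum spanning tree $\tree$ of $S$, and write $d(f)$ for the length of its edge $f$. We use the following standard property.

\begin{observation}\label{obs:mst}
Every edge on the path of $\tree$ between servers $x$ and $y$ has length at most $d(x,y)$.
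\end{observation}

For $a\ge0$, the \emph{$a$-components} are the subtrees left after deleting from $\tree$ all edges longer than $2a$. By Observation~\ref{obs:mst}, two servers at distance at most $2a$ lie in the same $a$-component.

\paragraph{Reference matching.} Let $G_t$ be the bipartite graph joining each of $r_1,\ldots,r_t$ to the servers at distance at most $\lambda_t$ from it. Starting from $M_0=\emptyset$, we obtain $M_t$ from $M_{t-1}$ by augmenting along a shortest augmenting path from $r_t$ in $G_t$. Such a path exists because $M_{t-1}\subseteq G_t$ and $G_t$ has a matching that covers all $t$ requests. Here and below, all ties and arbitrary choices are resolved by a fixed rule.

The sequence of servers on this path is the \emph{trail} of step $t$. We denote its first server by $u_t$ and its last one by $z_t$. Then $d(r_t,u_t)\le\lambda_t$, and each \emph{hop} between consecutive servers of the trail has length at most $2\lambda_t$. In particular, the trail stays in one $\lambda_t$-component. The matching $M_t$ covers exactly the servers $z_1,\ldots,z_t$. We call step $t$ \emph{long} if its trail has more than $h$ hops, and \emph{short} otherwise.

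\paragraph{Algorithm.} All random choices are made at the beginning, independently. The algorithm tosses a fair coin, draws $U$ uniformly from $[0,1]$, and draws $Z_0$ with density $\kappa ze^{-z}$ on $[\frac12,\infty)$. It sets $Z:=\min\{Z_0,6\}$. The \emph{breakpoints} are the numbers $e^{(j+U)Z}$ for $j\in\mathbb Z$. For consecutive breakpoints $a<b$, the \emph{phase} $(a,b]$ consists of the steps whose level lies in $(a,b]$.

In a step of level $0$, the algorithm matches $r_t$ to $z_t$. In the other steps it maintains the following property:
\begin{equation}\label{eq:inv}
\text{in a step $t$ of phase $(a,b]$, the server given to $r_t$ is in the same $b$-component as $z_t$.}
\end{equation}

Consider a phase $(a,b]$ whose first step is $\tau+1$. Call a server \emph{open} if it is not covered by $M_\tau$; this set stays fixed during the phase. By \eqref{eq:inv} for the earlier phases, each $a$-component contains as many open servers as servers not yet used by the algorithm. So there is a bijection $\pi$ from the open servers to the unused ones that preserves $a$-components. In each step $t$ of the phase, the algorithm \emph{selects} an open server $s_t$ not selected before, and matches $r_t$ to $\pi(s_t)$.

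The selections are made as if the $a$-components were contracted. Let the \emph{reduced distance} $\delta$ be the shortest-path distance on $S$ when a pair of servers has length $0$ if both are in the same $a$-component, and its true length otherwise. The \emph{reduced length} of an edge $f$ of $\tree$ is $0$ if $d(f)\le2a$, and $d(f)$ otherwise. It is an upper bound on the reduced distance between the endpoints of $f$.

Each $b$-component $C$ is handled separately. Let $\Lambda$ be its total reduced length. We root $C$ at a centroid $c$, that is, at a vertex such that
\begin{equation}\label{eq:centroid}
\ell(v)\le\Lambda/2\qquad\text{for all }v\ne c,
\end{equation}
where $\ell(v)$ is the reduced length of the subtree $C_v$ formed by $v$ and the vertices below it. A vertex counts as its own ancestor and descendant.

Next we cut an Euler tour of $C$ into intervals of $h$ positions, and put each server in the interval of its first visit. This partitions $C$ into at most $p$ \emph{groups}, and two servers of a group are at most $h$ tree edges apart.

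\begin{definition}[Rich groups and marked servers]
A group is \emph{rich} if it contains more than $p(L+1)$ open servers. A server of $C$ is \emph{marked} if it is within $h$ tree edges of some server of a rich group. A \emph{gate} is a marked server with no marked proper ancestor. Finally, let
\[
\ecc(v):=\max_{x\in C}\delta(v,x),\qquad \rho:=\min\{\ecc(v):v\text{ marked}\},
\]
with $\rho=\infty$ if no server is marked.
\end{definition}

A \emph{plan} designates some groups as \emph{hubs} and \emph{attaches} every other group to a rich hub. We use two plans.
\begin{itemize}
\item (Central plan) Take a marked server $v$ with $\ecc(v)=\rho$, and a rich group that has a server within $h$ edges of $v$. This group is the only hub.
\item (Local plan) For each gate $v$, take a rich group that has a server within $h$ edges of $v$, and make it the hub of $v$. Each remaining group that contains a descendant of some gate is attached to the hub of one such gate. Each group still left is a hub with nothing attached.
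\end{itemize}
If $\rho\le\Lambda/2+2b$, the algorithm uses the central plan in $C$. If $\rho=\infty$, it uses the local plan. Otherwise it uses the central plan on heads and the local plan on tails.

Finally, consider a step $t$ of the phase. Let $G$ be the group of $z_t$, and let $Y$ be the hub it is attached to (or $Y=G$, if $G$ is a hub). A group is \emph{empty} once all its open servers have been selected. The server $s_t$ is selected as follows.
\begin{enumerate}
\item If the step is long, select from $Y$.
\item If the step is short and $G\ne Y$, select from $G$, or from $Y$ if $G$ is empty.
\item If the step is short and $G=Y$, select from the nonempty group attached to $Y$ that this rule has used least often in this phase. If there is no such group, select from $Y$.
\end{enumerate}
Rule 3 is the one that reserves the hub: requests that would consume it are sent outward instead. The rules clearly respect \eqref{eq:inv}. We will show that they can always be carried out, and prove the following restatement of Theorem~\ref{thm:intro}.

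\begin{theorem}[Expected cost]\label{thm:main}
For every request sequence, the algorithm satisfies
\[
\E[\ALG]\le\big(\kappa k+O(k^{5/6})\big)\,\OPT.
\]
\end{theorem}

\paragraph{Roadmap of the analysis.} Section~\ref{sec:supply} shows that a hub is never empty when a rule asks for it. Section~\ref{sec:trails} shows that long tree edges in the unmarked part of a component have to be bypassed by the trails. Section~\ref{sec:dist} uses this to bound the average cost of the two outcomes of the coin, for fixed breakpoints. Section~\ref{sec:wrap} takes the expectation over the breakpoints, one tree edge at a time.

\section{Controlling the supply at the hubs}\label{sec:supply}

The goal of this section is to show that the algorithm is well defined.

\begin{theorem}[Supply]\label{thm:supply}
Whenever a rule selects from a hub, this hub is nonempty.
\end{theorem}

Long steps take servers from a hub without giving anything back, so we first need to know that they are rare. For this we use the following result.

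\begin{lemma}[{\cite[Lemma 6]{BHR}}]\label{lem:bhr}
Suppose that $n$ clients of a bipartite graph arrive in any order, and that for each of them we augment along a shortest augmenting path from it, breaking ties arbitrarily. Then for every $h$, at most $4n\ln(n)/h$ of these paths have length more than $h$.
\end{lemma}

\begin{lemma}\label{lem:long}
Every phase has at most $L$ long steps.
\end{lemma}

\begin{proof}
Let $t_1,\ldots,t_2$ be the steps of one level, and consider the graph $G_{t_2}$. Insert $r_1,\ldots,r_{t_1-1}$ in this order, matching each directly to its partner in $M_{t_1-1}$. These are augmenting paths with one edge, hence shortest ones. Then continue as the reference matching does. By Lemma~\ref{lem:bhr}, at most $4k\ln(k)/h$ steps of this level are long. Since $b/a\le e^6$, a phase contains at most $1+6/\ln(1+\e)$ levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supply}]
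Consider a step $t$ with hub $Y$, and assume that all earlier steps were carried out. Let $K$ be the union of $Y$ and the groups attached to it. The servers $z_{t'}$ of the phase are open and distinct, and $s_{t'}\in K$ exactly when $z_{t'}\in K$. Since $z_t\in K$, some open server of $K$ has not been selected yet. So we are done if all groups attached to $Y$ are empty.

Otherwise, let $G^*$ be a nonempty attached group. Then $Y$ is rich, so its number $m$ of open servers exceeds $p(L+1)$. Let $q$ be the number of times that Rule 3 has been applied for $Y$ so far, and let $q_G$ be the number of these that selected from $G$. Clearly $q\le m$. As $G^*$ has been nonempty all along, Rule 3 has never selected from $Y$, and $q_G\le q_{G^*}+1$ for all attached $G$. Hence $q_{G^*}\ge q/p-1$.

The number of steps with $z_{t'}\in G$ is at most the number of open servers of $G$. Therefore Rule 2 has selected from $Y$ on behalf of $G$ at most $q_G$ times, and it has never done so on behalf of $G^*$. Together with Lemma~\ref{lem:long}, the number of selections from $Y$ so far is at most
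\[
L+q-q_{G^*}\le L+1+\Big(1-\frac1p\Big)m<m.\qedhere
\]
\end{proof}

\section{Controlling the trails via open servers}\label{sec:trails}

If $\OPT=0$ then $\ALG=0$, so from now on we assume that the final level $T:=\lambda_n$ is positive. In this section and the next one we fix the breakpoints, let $(a,b]$ be the last phase, and fix a $b$-component $C$. Thus $a<T\le b$. We write $\eta:=2bh$, which bounds the length of any $h$ edges of $C$ and of any $h$ hops of a trail.

\begin{definition}[Narrow, wide and bare edges]
An edge of $C$ is \emph{narrow} if its true length is at most $a+T$, and \emph{wide} otherwise. A wide edge is \emph{bare} if its lower endpoint is not marked. We denote by $N$ the total reduced length of the narrow edges of $C$.
\end{definition}

The main result of this section says that a few hops of a trail suffice to bypass all bare edges between its ends.

\begin{theorem}[Bypassing bare edges]\label{thm:bypass}
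Consider a step $t$ of the last phase whose trail lies in $C$. We can add to the tree $C$ a set of extra edges, called \emph{links}, of total true length $O(\eta)$, so that no bare edge on the tree path from $u_t$ to $z_t$ is a bridge of the resulting multigraph.
\end{theorem}

The proof is based on the following lemma.

\begin{lemma}\label{lem:closed}
Let $X\subseteq S$ be such that $d(x,y)>a+T$ for all $x\in X$ and $y\in S\setminus X$. If the trail of a step $t$ of the last phase visits $X$, then $X$ contains an open server.
\end{lemma}

\begin{proof}
Suppose that $X$ has no open server. Then $M_\tau$ matches a set $R$ of $|X|$ requests to $X$. Each of them is within distance $\lambda_\tau\le a$ of a server of $X$, and hence at distance more than $T\ge\lambda_t$ from every server outside $X$. So all neighbors of $R$ in $G_t$ lie in $X$. It follows that $M_{t-1}$ also matches $R$ onto $X$. An augmenting path that reaches $X$ therefore continues to a request of $R$ and then to another server of $X$. It never reaches an uncovered server, which is a contradiction.
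\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bypass}]
We may assume that the path has a bare edge. Delete all bare edges of the path, and call the resulting subtrees of $C$ \emph{blocks}. An edge of $\tree$ that leaves a block is either wide or longer than $2b\ge a+T$. So by Observation~\ref{obs:mst}, Lemma~\ref{lem:closed} applies to each block: every block visited by the trail contains an open server.

We now count the visited blocks. At most $k/h$ blocks have more than $h$ servers. Any other block is incident to a bare edge, and all its servers are within $h$ edges of the lower endpoint of this edge. That endpoint is not marked, so none of these servers belongs to a rich group. The groups that are not rich contain at most $p^2(L+1)$ open servers in total. Hence the number of visited blocks is at most
\[
\frac kh+p^2(L+1)=O(k^{2/3}\log k)=O(h).
\]

The hops of the trail form a walk on the visited blocks, from the block of $u_t$ to the block of $z_t$. Extract a simple path from this walk, and let its hops be the links. There are $O(h)$ links, each of length at most $2b$. With them, $u_t$ and $z_t$ are connected without using any deleted edge. Each deleted edge separates $u_t$ from $z_t$ in the tree, so some link joins its two sides, and it is not a bridge.
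\end{proof}

\section{Upper bounding the distance traveled}\label{sec:dist}

We now bound the reduced distance between the first server of a trail and the server that is selected. Note that $\Lambda$, $N$ and $\rho$ depend only on the input and the breakpoints, and not on the coin.

\begin{theorem}[Cost of the two plans]\label{thm:plans}
There are numbers $\beta_C(\mathrm{heads}),\beta_C(\mathrm{tails})\ge0$ whose sum is at most $\Lambda+N$, such that for either outcome $\omega$ of the coin, every step $t$ of the last phase whose trail lies in $C$ satisfies
\[
\delta(u_t,s_t)\le\beta_C(\omega)+O(\eta).
\]
\end{theorem}

For a server $x$ and a group $Y$, let $\delta(x,Y):=\max_{y\in Y}\delta(x,y)$. In a short step we have $\delta(u_t,z_t)\le\eta$, and every group has diameter at most $\eta$. Inspecting the three rules then gives the following.

\begin{observation}\label{obs:rules}
Let $Y$ be the hub of step $t$. Then $\delta(u_t,s_t)\le\delta(x,Y)+2\eta$, where $x$ is either $u_t$ or a server of a group attached to $Y$.
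\end{observation}

This already handles the central plan.

\begin{lemma}[Central plan]\label{lem:central}
Under the central plan, $\delta(u_t,s_t)\le\rho+O(\eta)$.
\end{lemma}

\begin{proof}
All servers of the hub $Y$ are within $2h$ edges of a server of eccentricity $\rho$. So $\delta(x,Y)\le\rho+2\eta$ for every $x\in C$, and Observation~\ref{obs:rules} applies.
\end{proof}

For the local plan we need the fact that edges on cycles count only half.

\begin{lemma}\label{lem:half}
Let $x,y$ be vertices of a connected multigraph with nonnegative edge lengths. Their distance is at most the total length of the bridges that separate them, plus half the total length of all edges that are not bridges.
\end{lemma}

\begin{proof}
Duplicate each bridge that separates $x$ from $y$. Now no single edge separates them, so by Menger's Theorem they are joined by two edge-disjoint simple paths. These paths use no other bridge. The shorter of the two has the claimed length.
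\end{proof}

\begin{lemma}[Local plan]\label{lem:local}
Suppose that the algorithm uses the local plan in $C$. Let $\beta:=\Lambda-\rho+N$ if $\rho<\infty$, and $\beta:=(\Lambda+N)/2$ if $\rho=\infty$. Then $\delta(u_t,s_t)\le\beta+O(\eta)$.
\end{lemma}

\begin{proof}
The local plan is used only when $\rho>\Lambda/2+2b$. By \eqref{eq:centroid} we have $\ecc(c)\le\Lambda/2+2b$, so the root is not marked. For a gate $v$ we then have $\rho\le\ecc(v)\le\max\{\ell(v),\Lambda-\ell(v)\}=\Lambda-\ell(v)$. Hence
\begin{equation}\label{eq:gate}
\delta(x,v)\le\ell(v)\le\Lambda-\rho\le\beta\qquad\text{for every descendant $x$ of a gate $v$.}
\end{equation}
Let $Y$ be the hub of step $t$. A group attached to $Y$ contains a descendant of a gate whose hub is $Y$. So by \eqref{eq:gate}, each of its servers $x$ has $\delta(x,Y)\le\beta+O(\eta)$. Writing $u=u_t$ and $z=z_t$, by Observation~\ref{obs:rules} it remains to prove that $\delta(u,Y)\le\beta+O(\eta)$.

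We claim that $z$ has an ancestor $y$ such that
\begin{enumerate}
\item[(i)] no proper ancestor of $y$ is marked,
\item[(ii)] $\delta(y,Y)=O(\eta)$, and
\item[(iii)] $y$ is a gate or is within $2h$ edges of $z$.
\end{enumerate}
To see this, let $G$ be the group of $z$. If $G$ is the hub of a gate $v$, then $z$ is within $2h$ edges of $v$, and we let $y$ be the lowest common ancestor of $z$ and $v$. If $G$ was attached because it contains a descendant $g$ of a gate $v$, we make the same choice. Then either $y=v$, or both $v$ and $y$ lie on the path from $g$ to $z$, which has at most $h$ edges. In the remaining case $G=Y$ and $z$ has no marked ancestor, and we let $y=z$. This proves the claim.

If $y$ is a gate and $u$ is one of its descendants, we are done by \eqref{eq:gate} and (ii). So assume otherwise. Let $y':=y$ if $u$ is not a descendant of $y$. If it is, let $y'$ be the lowest common ancestor of $u$ and $z$, which lies between $y$ and $z$. By (ii) and (iii) we have $\delta(y',Y)=O(\eta)$ in both cases, so it suffices to bound $\delta(u,y')$.

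The tree path from $u$ to $y'$ is an initial part of the tree path from $u$ to $z$. Let $Q$ be its set of edges, excluding the last one, whose length is at most $2b$. The path first goes up and then possibly down, and by (i) each downward edge of $Q$ has an unmarked lower endpoint. Let $H$ be the multigraph given by Theorem~\ref{thm:bypass}, with reduced lengths on the tree edges and true lengths on the links. Distances in $H$ are upper bounds on $\delta$. Every bridge of $H$ is a tree edge, and it separates two vertices only if it lies on their tree path.

\paragraph{Case 1: no wide edge of $Q$ is a bridge of $H$.} Let $D$ be the reduced length of the tree edges that are not bridges, and let $N'\le N$ be that of the narrow bridges. By Lemma~\ref{lem:half},
\[
\delta(u,y')\le N'+D/2+O(\eta).
\]
If $\rho=\infty$, we are done because $N'+D\le\Lambda$. Otherwise, Lemma~\ref{lem:half} also shows that every eccentricity is at most $\Lambda-D/2+O(\eta)$. So $D/2\le\Lambda-\rho+O(\eta)$, and again we are done.

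\paragraph{Case 2: some wide edge of $Q$ is a bridge of $H$.} Let $f$ be the last such edge on the way from $u$, and let $v$ be its lower endpoint. By Theorem~\ref{thm:bypass} the edge $f$ is not bare, so $v$ is marked and $\rho<\infty$. It follows that $f$ is an upward edge, which means that $u\in C_v$ and $y'\notin C_v$.

Since $f$ is a bridge, every cycle of $H$ lies entirely inside or entirely outside $C_v$. Let $D$ now be the reduced length of the tree edges outside $C_v$ that are not bridges. We apply Lemma~\ref{lem:half} to the multigraph obtained from $H$ by deleting the proper descendants of $v$. All bridges between $v$ and $y'$ are narrow, except for $f$ and possibly the last edge. Therefore
\begin{equation}\label{eq:case2}
\delta(u,y')\le\ell(v)+\delta(v,y')\le\ell(v)+N+D/2+O(\eta).
\end{equation}
The same lemma bounds the distance from $v$ to any server outside $C_v$ by $\Lambda-\ell(v)-D/2+O(\eta)$. As $v$ is marked, this gives
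\[
\rho\le\ecc(v)\le\max\big\{\ell(v),\ \Lambda-\ell(v)-D/2+O(\eta)\big\}.
\]
But $\ell(v)\le\Lambda/2<\rho$, so $\rho$ is at most the second term. In other words, $\ell(v)+D/2\le\Lambda-\rho+O(\eta)$. Substituting this in \eqref{eq:case2} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plans}]
If $\rho\le\Lambda/2+2b$, let both numbers be $\Lambda/2$. If $\rho=\infty$, let both be $(\Lambda+N)/2$. Otherwise, let $\beta_C(\mathrm{heads})=\rho$ and $\beta_C(\mathrm{tails})=\Lambda-\rho+N$, which is nonnegative since $\rho\le\Lambda$. In each case the bound follows from Lemmas~\ref{lem:central} and~\ref{lem:local}.
\end{proof}

\section{Wrapping up: proof of Theorem~\ref{thm:main}}\label{sec:wrap}

We first return from reduced distances to true ones. As before, $(a,b]$ is the phase that contains $T$. Define the \emph{charge} of an edge $f$ of $\tree$ as
\[
\chi(f):=\frac{d(f)}2\Big(\ones[d(f)\le a+T]+\ones[d(f)\le2b]\Big).
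\]

\begin{lemma}\label{lem:charge}
For any fixed breakpoints, the average of $\ALG$ over the coin is at most $\sum_{f\in\tree}\chi(f)+O(hT)$.
\end{lemma}

\begin{proof}
Let $\Lold$ be the total length of the edges of $\tree$ of length at most $2a$. A shortest path for $\delta$ can be chosen to enter each $a$-component at most once, and we can cross each of these components along tree edges. Hence $d(x,y)\le\delta(x,y)+\Lold$ for all servers $x,y$.

In a step $t$ before the last phase, the server given to $r_t$ is in the $a$-component of $u_t$, by \eqref{eq:inv}. So such a step costs at most $T+\Lold$. A step of the last phase costs at most $T+\Lold+\delta(u_t,s_t)$, since $\delta(s_t,\pi(s_t))=0$. The numbers in Theorem~\ref{thm:plans} are nonnegative, so for outcome $\omega$ we get
\[
\ALG\le T+\Lold+\sum_C\beta_C(\omega)+O(\eta),
\]
where the sum ranges over the $b$-components. Here $\eta=O(hT)$, because $b\le e^6T$.

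By Theorem~\ref{thm:plans}, the average of $\sum_C\beta_C(\omega)$ over $\omega$ is at most the length of the edges with $d(f)\in(2a,a+T]$, plus half the length of those with $d(f)\in(a+T,2b]$. Adding $\Lold$ to this quantity gives exactly $\sum_f\chi(f)$.
\end{proof}

The distribution of $Z$ was chosen for the next lemma.

\begin{lemma}\label{lem:edge}
Every edge $f$ of $\tree$ has $\E[\chi(f)]\le\kappa T$.
\end{lemma}

\begin{proof}
The level $T$ does not depend on the random choices. Given $Z$, each of $\ln(T/a)$ and $\ln(b/T)$ is uniform on $[0,Z]$. So each of them exceeds a number $x\ge0$ with probability $\Psi(x):=\E[(1-x/Z)^+]$. Let $\Psi_0$ be the same function with $Z_0$ in place of $Z$. Then
\[
\Psi_0(x)=\kappa\int_{\max\{x,1/2\}}^\infty(z-x)e^{-z}\,\mathrm dz=
\begin{cases}1-\frac{2x}3,&\text{if }x\le\frac12,\\[2pt] \kappa e^{-x},&\text{if }x\ge\frac12.\end{cases}
\]
The first piece is the tangent to the second one at $x=\frac12$, so $\Psi(x)\le\Psi_0(x)\le\kappa e^{-x}$ for all $x\ge0$. Moreover, $\Psi(x)\ge\Psi_0(x)-\kappa e^{-6}$. This is clear for $x\ge6$, and for $x<6$ we have $\Psi_0(x)-\Psi(x)=\frac x6\Psi_0(6)$.

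If $d(f)\le T$, then $\chi(f)\le T$ always. There are two other cases.

\paragraph{Case 1: $d(f)=2e^xT$ with $x>0$.} Then $d(f)>a+T$ always, and $d(f)\le2b$ with probability $\Psi(x)$. So $\E[\chi(f)]=e^x\Psi(x)T\le\kappa T$.

\paragraph{Case 2: $d(f)=(1+e^{-x})T$ with $x\ge0$.} Then $d(f)\le2b$ always, and $d(f)>a+T$ with probability $\Psi(x)$. So
\[
\frac{\E[\chi(f)]}{T}=(1+e^{-x})\Big(1-\frac{\Psi(x)}2\Big)\le(1+e^{-x})\Big(1-\frac{\Psi_0(x)}2\Big)+\kappa e^{-6}.
\]
For $x\ge\frac12$ and $w=e^{-x}$, the product on the right equals $(1+w)(1-\frac{\kappa w}2)\le\frac{(2+\kappa)^2}{8\kappa}<1.093$. For $x\le\frac12$ it is at most
\[
\Big(2-x+\frac{x^2}2\Big)\Big(\frac12+\frac x3\Big)=1+\frac x6-\frac{x^2}{12}+\frac{x^3}6\le\frac{13}{12}<1.093.
\]
Since $\kappa e^{-6}<0.003$, we obtain $\E[\chi(f)]<1.096\,T<\kappa T$.
\end{proof}

The tree has $k-1$ edges, so Lemmas~\ref{lem:charge} and~\ref{lem:edge} give $\E[\ALG]\le(\kappa k+O(h))T$. Since $T\le(1+\e)\OPT$ and $\e k\le h=O(k^{5/6})$, this proves Theorem~\ref{thm:main}. \qed

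\section{Conclusions}

We have shown that the randomized competitive ratio of Online Bottleneck Matching lies between $k$ and $1.1k$ for large $k$, well below what any deterministic algorithm can achieve.

The natural remaining question is whether the ratio is $(1+o(1))k$. Our analysis gives something away at each breakpoint, where it contracts the old components and forgets which servers were reserved inside them. Carrying these reservations over to the next phase looks like the way to do better. The obstacle is that the center of a merged component can be far from the centers of its parts.

\appendix

\section{Lower bounds}\label{app:lower}

We include the two lower bounds mentioned in the introduction so that the comparison is self-contained. We claim no novelty for either; the second is due to Idury and Sch\"affer~\cite{IS}.

\begin{lemma}
For servers at the points $1,\ldots,k$ of the line, no randomized algorithm has ratio less than $k$.
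\end{lemma}

\begin{proof}
Present requests at $1,\ldots,k-1$. The last request may be at $k$, in which case $\OPT=0$. So an algorithm with a finite ratio must, with probability one, match each of these requests to the server at its own location. If the last request is at $0$ instead, then the algorithm pays $k$, while $\OPT=1$.
\end{proof}

\begin{lemma}
Let $R:=1/(2^{1/k}-1)\ge k/\ln2-\frac12$. There are $k$ servers on the line for which no deterministic algorithm has ratio less than $R$.
\end{lemma}

\begin{proof}
For $i=1,\ldots,k$, let $r_i:=R(2^{i/k}-1)$ and place a server at $x_i:=r_i-1$. Then $x_1=0$ and $r_k=R$, and for $i<k$ we have $x_{i+1}-r_i=r_i/R$. Present $r_1,r_2,\ldots$ until the algorithm uses $x_1$, say for $r_i$. It then pays at least $r_i$. If $i<k$, matching each $r_j$ to $x_{j+1}$ shows that $\OPT\le r_i/R$. (To have exactly $k$ requests, add one at each server that this matching leaves out.) If $i=k$, matching each $r_j$ to $x_j$ shows that $\OPT\le1=r_k/R$.
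\end{proof}

\end{document}
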